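# Counting and two fixed points: a short proof of the Das–Resnick product criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Resnick proved that in a conditional extreme value model the ranks of the concomitants have a limiting copula and the Hillish statistic converges. They also proved that the limit measure is a product exactly when the Hillish statistics of $(X,Y)$ and $(-X,Y)$ both tend to 1. We give a short proof under the same hypotheses. Convergence follows from two binomial counts and dominated convergence. The product criterion follows because an affine map with two fixed points is the identity. We also confirm their suspicion that a zero limit of Kendall's tau does not force a product measure.

## 1. The theorem

### The model

A random vector $(X,Y)$ follows a *conditional extreme value (CEV) model* [1, 2] if there are functions $\alpha,a>0$ and $\beta,b$, and a number $\gamma\in\mathbb R$, such that

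$$
t\,P\Big[\Big(\frac{X-\beta(t)}{\alpha(t)},\frac{Y-b(t)}{a(t)}\Big)\in\cdot\,\Big]\longrightarrow\mu\qquad(t\to\infty)
$$

vaguely on $[-\infty,\infty]\times\overline{\mathbb E}^{(\gamma)}$. Here $\overline{\mathbb E}^{(\gamma)}$ is the interval $\{y:1+\gamma y>0\}$ with its right endpoint added. The limit must satisfy three conditions:

- its second marginal gives $(y,\infty]$ mass $(1+\gamma y)^{-1/\gamma}$, read as $e^{-y}$ if $\gamma=0$;
- $\mu([-\infty,x]\times(y,\infty])$ is nondegenerate in $x$ whenever $1+\gamma y>0$;
- $H(x)=\mu([-\infty,x]\times(0,\infty])$ is a probability distribution function on $\mathbb R$.

We label thresholds by their mass. For $v>0$, let $y_v$ solve $(1+\gamma y_v)^{-1/\gamma}=v$, and put

$$
E_t(v)=\{Y>b(t)+a(t)y_v\},\qquad N_tx=\alpha(t)x+\beta(t),\qquad M(x,v)=\mu([-\infty,x]\times(y_v,\infty]).
$$

Then $M(\cdot,1)=H$, the function $M$ is 1-Lipschitz in $v$, and

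$$
tP(E_t(v))\to v,\qquad tP\big(X\le N_tx,\ E_t(v)\big)\to M(x,v) \tag{1}
$$

whenever $M(\cdot,v)$ is continuous at $x$. For $v\le1$ this includes every continuity point of $H$. The measure $\mu$ is a product if and only if $M(x,v)=vH(x)$ for all $x\in\mathbb R$ and $v>0$.

On $\mathbb R\times(0,1]$, $M$ is the distribution function of a random pair $(Z,V)$ with $Z\sim H$ and $V$ uniform. If $H$ is continuous, then $U=H(Z)$ is also uniform. The distribution function $C$ of $(U,V)$ is then a copula, and

$$
C(H(x),v)=M(x,v),\qquad 0<v\le1. \tag{2}
$$

### The statistics

Take $n$ independent copies of $(X,Y)$ and list them in decreasing order of $Y$, breaking ties by any rule. Let $X_1^*,\dots,X_n^*$ be the $X$-values in that order. For $i\le k$, let

$$R_i=\#\{j\le k:X_j^*\le X_i^*\}$$

be the rank of $X_i^*$ among the first $k$. Define

$$
C_n(u,v)=\frac1k\#\{i\le kv:\ R_i\le ku\}\quad(0\le u,v\le 1),\qquad
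\operatorname{Hillish}_{k,n}(X,Y)=\frac1k\sum_{i=1}^k\log\frac k{R_i}\,\log\frac ki .
$$

Throughout, $k=k(n)\to\infty$ and $k/n\to0$.

**Theorem** (Das and Resnick [1, Propositions 2.1–2.3]). *Suppose that $(X,Y)$ follows a CEV model and that $H$ is continuous.*

**(a)** *We have $\sup|C_n-C|\to0$ in probability. The random measures $k^{-1}\sum_{i\le k}\delta_{(R_i/k,\,(k+1)/i)}$ on $[0,1]\times[1,\infty]$ converge weakly, in probability, to the law of $(U,1/V)$.*

**(b)** *In $L^1$, and hence in probability,*

$$
\operatorname{Hillish}_{k,n}(X,Y)\longrightarrow I:=\int_0^1\!\!\int_0^1\frac{C(u,v)}{uv}\,du\,dv .
$$

**(c)** *The measure $\mu$ is a product if and only if $\operatorname{Hillish}_{k,n}(X,Y)$ and $\operatorname{Hillish}_{k,n}(-X,Y)$ both tend to 1 in probability.*

In [1] these results are stated for the standardized measure $\mu^*$, given by $\mu^*([-\infty,x]\times(y,\infty])=M(x,1/y)$. It is a product exactly when $\mu$ is. The law of $(U,1/V)$ is their measure $L$, and the substitution $(u,v)=(1/x,1/y)$ turns $I$ into their constant $I_{\mu^*}$. All references to [1] are to its 2009 arXiv version.

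## 2. Previous work and what is new

The model is due to Heffernan and Tawn [3] and, in the form above, to Heffernan and Resnick [2]. The only earlier proof of the theorem that I know is the original one. Later applications, such as [4, 5], quote the result from [1].

The contribution here is a simpler proof.

| Part | Proof in [1] | Proof here |
|---|---|---|
| (a) | Convergence of random Radon measures, inversion in a function space, and two continuous mapping arguments on spaces of measures | Two binomial counts and a monotone sandwich |
| (b) | Truncation, Pratt's lemma, Cauchy–Schwarz tail estimates, and a converging-together theorem | The bound $C_n(u,v)\le\sqrt{uv}$ and dominated convergence |
| (c) | Classification of the normalizing functions by regular variation theory, followed by cases according to the signs of two parameters | A fixed point argument, with no classification |

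The main new step is the reduction of (c) to Lemma 3, together with the direct proof of that lemma. It says that $\mu$ is a product as soon as $C(u,v)=uv$ at two interior points with different values of $u$.

Several ingredients are borrowed.

- The integral representation of the Hillish statistic is from [1].
- Comparing order statistics with a deterministic threshold is a standard device for tail empirical processes.
- Lemma 2 is essentially from [2]. It is proved again here.
- Counting sign changes from vanishing integrals is the classical argument for zeros of orthogonal polynomials. A comparison of the same two weights appears within the case analysis in [1].

Beyond elementary analysis and probability, we use one textbook result [6, Section 14].

**Convergence of types** (Khinchin). *Let $F_t$ be distribution functions and let $N_t,N_t'$ be strictly increasing affine maps. Suppose that $F_t\circ N_t\to G$ and $F_t\circ N_t'\to G'$ weakly, where $G$ and $G'$ are nondegenerate distribution functions on $\mathbb R$. Then there is a unique strictly increasing affine map $A$ with $G'=G\circ A$, and the coefficients of $N_t^{-1}N_t'$ converge to those of $A$.*

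Sections 3 and 4 contain the whole proof. Section 5 treats the other two statistics of [1] and gives counterexamples.

## 3. Convergence

In this section put $t=n/k$ and

$$
Z_i=N_t^{-1}X_i^*,\qquad M_n(x,v)=\frac1k\#\{i\le kv:\ Z_i\le x\}.
$$

**Lemma 1.** *If $0<v\le1$ and $H$ is continuous at $x$, then $M_n(x,v)\to M(x,v)$ in probability.*

*Proof.* Let $S$ count the observations for which $E_t(v)$ occurs. Let $S'$ count those among them that also have $X\le N_tx$. Both counts are binomial, so their variances are at most their means. By (1) and Chebyshev's inequality, $S/k\to v$ and $S'/k\to M(x,v)$ in probability.

The observations counted by $S$ are the first $S$ in our list, so $S'=\#\{i\le S:Z_i\le x\}$. Therefore

$$
|M_n(x,v)-S'/k|\le|\lfloor kv\rfloor-S|/k\to0
$$

in probability. ∎

**Proof of (a).** Write $H_n=M_n(\cdot,1)$, so that $R_i/k=H_n(Z_i)$. Fix $u\in(0,1)$, $v\in(0,1]$ and a small $\varepsilon>0$. Choose $x_\pm$ with $H(x_\pm)=u\pm\varepsilon$.

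By Lemma 1, $H_n(x_-)<u<H_n(x_+)$ with probability tending to 1. On that event, $Z_i\le x_-$ implies $R_i\le ku$, which in turn implies $Z_i\le x_+$. Hence

$$
M_n(x_-,v)\le C_n(u,v)\le M_n(x_+,v).
$$

By Lemma 1 and (2), the outer terms tend to $C(u\pm\varepsilon,v)$, which are within $\varepsilon$ of $C(u,v)$. Thus $C_n(u,v)\to C(u,v)$ in probability. On the remaining edges of the square this convergence is immediate.

Since $C_n$ is monotone in each variable and $C$ is uniformly continuous, convergence on finite grids gives $\sup|C_n-C|\to0$ in probability. So the empirical law of the points $(R_i/k,i/k)$ converges weakly, in probability, to the law of $(U,V)$. Replacing $i/k$ by $i/(k+1)$ moves each point by at most $1/k$. Finally, apply the homeomorphism $v\mapsto1/v$ from $[0,1]$ to $[1,\infty]$. ∎

**Proof of (b).** Since $\log(1/s)=\int_s^1du/u$, we have exactly

$$
\operatorname{Hillish}_{k,n}(X,Y)=\int_0^1\!\!\int_0^1\frac{C_n(u,v)}{uv}\,du\,dv .
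$$

Clearly $C_n(u,v)\le v$. Also $C_n(u,v)\le u$, even with ties, because among any $m$ of the values $X_1^*,\dots,X_k^*$ the largest has rank at least $m$. So $C_n$, like $C$, lies between $0$ and $\min(u,v)\le\sqrt{uv}$. By (a) and dominated convergence, with the integrable bound $(uv)^{-1/2}$,

$$
E\big|\operatorname{Hillish}_{k,n}(X,Y)-I\big|\le\int_0^1\!\!\int_0^1\frac{E|C_n(u,v)-C(u,v)|}{uv}\,du\,dv\longrightarrow0.\qquad∎
$$

## 4. The product criterion

**Lemma 2.** *In any CEV model there are strictly increasing affine maps $A_v$, $v>0$, such that*

$$
M(x,v)=vH(A_vx),\qquad A_{vw}=A_vA_w. \tag{3}
$$

*For each fixed $w\ne1$, the measure $\mu$ is a product if and only if $A_w$ is the identity.*

*Proof.* Let $F_t(x)=P(X\le x\mid E_t(1))$. The events $E_t(1)$ and $E_{tv}(v)$ are nested, and each has probability $(1+o(1))/t$. They therefore differ by an event of probability $o(1/t)$. So (1) gives, at continuity points,

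$$
F_t\circ N_t\to H,\qquad F_t\circ N_{tv}\to M(\cdot,v)/v .
$$

For $v\le1$ the second limit is a nondegenerate distribution function on $\mathbb R$, namely that of $Z$ given $V\le v$. Convergence of types gives $N_t^{-1}N_{tv}\to A_v$ and $M(\cdot,v)/v=H\circ A_v$.

For $v>1$, taking inverses gives $N_t^{-1}N_{tv}\to A_{1/v}^{-1}=:A_v$. Hence $F_t\circ N_{tv}\to H\circ A_v$, and the same formula holds. The group law follows by taking limits in

$$N_t^{-1}N_{tvw}=(N_t^{-1}N_{tv})(N_{tv}^{-1}N_{tvw}).$$

If $\mu$ is a product, then $H\circ A_w=H$, so $A_w$ is the identity by uniqueness.

Conversely, let $A_w$ be the identity and let $v=w^r$ with $r$ rational. By the group law, some iterate of $A_v$ is the identity. An increasing map that moves a point keeps moving it in the same direction, so $A_v$ itself is the identity. Thus $M(x,v)=vH(x)$ for a dense set of $v$, and by continuity for all $v>0$. ∎

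**Lemma 3** (two points suffice). *Let $H$ be continuous. Suppose that $C(u_j,v_j)=u_jv_j$ at two points $(u_1,v_1),(u_2,v_2)\in(0,1)^2$ with $u_1\ne u_2$. Then $\mu$ is a product.*

*Proof.* The sets $J_j=\{x:H(x)=u_j\}$ are disjoint, nonempty, compact intervals. For $x\in J_j$, equations (2) and (3) give

$$H(A_{v_j}x)=C(u_j,v_j)/v_j=u_j.$$

So $A_{v_j}$ maps $J_j$ into itself. By the intermediate value theorem it has a fixed point $x_j\in J_j$.

The two maps commute by (3), so $A_{v_1}$ also fixes $x'=A_{v_2}x_1$. If $x'\ne x_1$, then $A_{v_1}$ has two fixed points. If $x'=x_1$, then $A_{v_2}$ has two, namely $x_1$ and $x_2$. An affine map with two fixed points is the identity, so Lemma 2 applies. ∎

**Proof of (c).** The pair $(-X,Y)$ follows a CEV model with $\beta$ replaced by $-\beta$ and $(Z,V)$ replaced by $(-Z,V)$. Its copula is the distribution function of $(1-U,V)$, which is $v-C(1-u,v)$. Let $\tilde I$ be its Hillish limit, and put

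$$
D(u)=\int_0^1\Big(\frac{C(u,v)}v-u\Big)\,dv .
$$

The integrand is bounded by 1 in absolute value, so $D$ is continuous. By (b),

$$
I-1=\int_0^1\frac{D(u)}u\,du,\qquad 1-\tilde I=\int_0^1\frac{D(u)}{1-u}\,du, \tag{4}
$$

and both integrals converge absolutely. If $\mu$ is a product, then $C(u,v)=uv$, so $D=0$ and $I=\tilde I=1$.

Conversely, suppose that both integrals in (4) vanish. The first shows that $D$ has a zero $p\in(0,1)$. If this were its only zero in $(0,1)$, then $D$ would have to change sign there. The function $(u-p)D(u)$ would then have one strict sign for $u\ne p$. That is impossible, because

$$
\int_0^1\frac{(u-p)D(u)}{u(1-u)}\,du=(1-p)\int_0^1\frac{D(u)}{1-u}\,du-p\int_0^1\frac{D(u)}u\,du=0 .
$$

So $D$ has two distinct zeros $u_1,u_2\in(0,1)$. For each $j$, the continuous integrand defining $D(u_j)$ must vanish at some $v_j\in(0,1)$. Thus $C(u_j,v_j)=u_jv_j$, and Lemma 3 shows that $\mu$ is a product. ∎

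This completes the proof of the theorem.

## 5. Complements

### Kendall's tau

Let $H$ be continuous. The Kendall statistic of [1] is

$$\tau_{k,n}=\frac4{k(k-1)}\#\{i<j\le k:R_i<R_j\}-1.$$

As in [1], the count divided by $k^2$ equals $\int C_n(u-,v-)\,dC_n(u,v)$. This differs from $\int C\,dC_n$ by at most $\sup|C_n-C|$. Part (a) therefore gives [1, Proposition 2.7]:

$$
\tau_{k,n}\to4\int C\,dC-1\quad\text{in probability.}
$$

The limit is 0 for a product measure. Das and Resnick write that they could not prove the converse and doubt that it holds. It is indeed false.

**Proposition 4.** *There is a CEV model with continuous $H$ and non-product $\mu$ for which $\tau_{k,n}\to0$ in probability. There is also one for which $\operatorname{Hillish}_{k,n}(X,Y)\to1$ in probability, so one Hillish limit does not suffice in (c).*

*Proof.* Let $P(Y>y)=1/y$ for $y\ge1$. Let $\sigma$ be an independent random sign with $P(\sigma=-1)=\theta$, and put $X=\sigma Y$. This is a CEV model with $\alpha(t)=a(t)=b(t)=t$, $\beta=0$ and $\gamma=1$. Here $Z=\sigma/V$ with $\sigma$ independent of $V$, so $H$ is continuous. Also $A_vx=vx$, so $\mu$ is not a product for any $\theta$.

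Let $(Z',V')$ be an independent copy of $(Z,V)$. On $\{V<V'\}$ we have $|Z|>|Z'|$, so $Z<Z'$ exactly when $\sigma=-1$. Hence

$$\int C\,dC=P(Z<Z',\,V<V')=\theta/2.$$

Thus $\tau_{k,n}\to2\theta-1$, which vanishes at $\theta=1/2$.

Next, $U=\theta V$ if $\sigma=-1$, and $U=1-(1-\theta)V$ otherwise. Therefore

$$
I=E[\log U\log V]=\theta(2-\log\theta)+(1-\theta)\int_0^1\log\big(1-(1-\theta)v\big)\log v\,dv .
$$

This is continuous in $\theta\in[0,1]$. It equals $2-\pi^2/6<1$ at $\theta=0$ and equals $2$ at $\theta=1$, so it equals 1 for some $\theta$. ∎

### The Pickandsish statistic

Here $H$ need not be continuous. Write $X^*_{r:s}$ for the $\lceil r\rceil$-th smallest of $X_1^*,\dots,X^*_{\lceil s\rceil}$, and let $q_p=\inf\{x:H(x)\ge p\}$. Call $p\in(0,1)$ *admissible* if $q_p\ne q_{p/2}$ and the quantile function is continuous at $p$ and $p/2$.

**Proposition 5** (cf. [1, Proposition 2.4 and Corollary 2.5]). *For admissible $p$,*

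$$
\frac{X^*_{pk:k}-X^*_{pk/2:k/2}}{X^*_{pk:k}-X^*_{pk/2:k}}\longrightarrow\frac{q_p-A_2q_p}{q_p-q_{p/2}}\quad\text{in probability.} \tag{5}
$$

*If $p_1,p_2$ are admissible and $q_{p_1}\ne q_{p_2}$, then $\mu$ is a product if and only if both limits are 0.*

*Proof.* The ratio is unchanged when each $X_i^*$ is replaced by $Z_i$. By Lemma 1 and (3), the empirical distribution functions of the first $k$ and the first $\lceil k/2\rceil$ of the $Z_i$ converge in probability, on a dense set, to $H$ and $H\circ A_{1/2}$ respectively. Sample quantiles then converge wherever the limiting quantile function is continuous. The three order statistics therefore tend to $q_p$, $A_2q_p$ and $q_{p/2}$, which gives (5).

Both limits vanish exactly when $A_2$ fixes $q_{p_1}$ and $q_{p_2}$, that is, when $A_2$ is the identity. Now apply Lemma 2. ∎

In the notation of [1], $A_2x=2^\rho x+\psi_2(2)$, so (5) is their formula.

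Continuity of the quantile function is used in their proof but omitted from their statement. It cannot simply be dropped. Take $\theta=p=1/2$ in the example above. Then $q_{1/2}=-1$ and $q_{1/4}=-2$, so the right side of (5) is 1. Since $H(x)>1/2$ for $x>1$, we have $X^*_{k/2:k}/t\le1+o_P(1)$, where $t=n/k$. With probability tending to $1/2$, fewer than $\lceil k/4\rceil$ of the first $\lceil k/2\rceil$ signs are negative. In that event $X^*_{k/4:k/2}$ is at least the $\lceil k/2\rceil$-th largest $Y$-value, which is $(2+o_P(1))t$. So the left side of (5) is negative with probability at least $1/2-o(1)$.
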